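# Shrouded black holes with backreaction: existence, stability and a sharp bound on the coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider gravity with a scalar field that has a Higgs-like potential, with mass parameter $\mu$ and expectation value $v$, and a coupling $\ell^2\varphi^2$ to the Gauss–Bonnet invariant. Black holes of this model can be shrouded by a scalar wall. So far they have been known from numerical integration and matched approximations. We prove that they exist as solutions of the full nonlinear equations whenever $\mu\ell v<1/2$ and the wall is sufficiently thin and separated from the horizon. The constant $1/2$ is sharp and independent of the black hole mass: above it, the scalar equation degenerates outside the wall. We obtain the scalar profile, the metric and the mass with controlled errors. The wall is described by a Painlevé transcendent, and its tail is a power law. The solutions are mode stable under radial and odd-parity perturbations, with backreaction included, in the whole range $\mu\ell v<1/2$.

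## 1 Introduction

Gravitational wave observations probe gravity at curvatures far above those of the Solar system. Theories with a scalar coupled to the Gauss–Bonnet invariant are a standard target for such tests, because their black holes carry hair [1–3]. Before a hairy solution is compared with data, one needs to know for which parameters it exists and whether it is stable.

Babichev, Emond and Ramazanov [4] proposed a model in which the Gauss–Bonnet coupling restores a spontaneously broken $Z_2$-symmetry near a black hole. A wall then separates the two phases. They found such shrouded black holes numerically, approximated the scalar profile in the test field regime, and estimated that regular solutions require $v\lesssim0.4/(\mu\ell)$. They left stability open.

Related solutions have been found for massive scalars [5], for complex scalars with symmetry breaking [6, 7], and in a recent survey of Higgs-like potentials [8]. Radial stability and the loss of hyperbolicity have been studied in other scalar-Gauss-Bonnet models [9–11]. The black holes in these works are obtained numerically or perturbatively. We are not aware of an existence proof for shrouded black holes, or of a stability result for them.

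In this work we supply both for thin walls, the regime called Case III in Ref. [4]. After a short treatment of the test field in Section 3, we show in Section 4 that the full system has shrouded solutions up to the threshold $\mu\ell v=1/2$. Backreaction is not a small correction in this problem: the metric stays close to Schwarzschild, but the coefficient of $\varphi''$ changes by an amount of order one. We also correct the profile proposed in Ref. [4]. Section 5 deals with stability. The proofs for the full system are in the Appendix.

Two ingredients come from elsewhere. Topological shooting is a classical method, used for Einstein–Yang–Mills black holes in Ref. [12]. The Thomas–Fermi profile with a Painlevé layer is known from trapped Bose–Einstein condensates [13].

## 2 The model

In units $8\pi G_N=1$, the action of Ref. [4] is

$$
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\nabla\varphi)^2-V-\ell^2\varphi^2\,\mathcal G\right],\qquad V=\frac{\mu^2}{4v^2}(\varphi^2-v^2)^2, \tag{1}
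$$

where $\mathcal G$ is the Gauss–Bonnet invariant. We take $ds^2=-e^\nu dt^2+e^\lambda dr^2+r^2d\Omega^2$ and abbreviate

$$
f=e^{-\lambda},\quad y=1-f,\quad B=f\nu',\quad \psi=\ell^2\varphi^2,\quad T=\tfrac12f\varphi'^2,
$$

$$
D=r+4(3f-1)\psi',\qquad Z=r+8f\psi' .
$$

The following equations, derived in the Appendix, are exact for static fields and valid to first order in time-dependent perturbations:

$$
DB=y+r^2(T-V)-8ye^{-\nu}\ddot\psi,\qquad Df'=y-r^2(T+V)+8fy\psi'', \tag{2}
$$

$$
D\dot\lambda=r^2\dot\varphi\varphi'-8y\left(\dot\psi'-\tfrac12\nu'\dot\psi\right), \tag{3}
$$

$$
f\varphi''+\left(\frac{B+f'}2+\frac{2f}r\right)\varphi'-e^{-\nu}\ddot\varphi=V_{,\varphi}+2\ell^2\varphi\,\mathcal G, \tag{4}
$$

$$
\mathcal G=\frac{12Bf'}{r^2}+\frac4Z\left[B(V+T)+f'(V-T)+\frac{2y}r(V+T)\right]. \tag{5}
$$

For static fields with $D,Z\neq0$ they are equivalent to the full field equations. After $B$ and $f'$ are eliminated with Eq. (2), the coefficient of $f\varphi''$ in Eq. (4) is

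$$
A=\frac ZD-\frac{32\ell^4\varphi^2y}{D}\left[\frac{12B}{r^2}+\frac{4(V-T)}Z\right]. \tag{6}
$$

At spatial infinity $A=1$, and the static equations are singular wherever $A=0$. We call a solution *non-degenerate* if $D$, $Z$ and $A$ are positive.

For a horizon radius $r_S$, the Gauss–Bonnet term balances the bare mass at the crossover radius $r_c$. We define

$$
r_c^6=\frac{24\ell^2r_S^2}{\mu^2},\qquad x=\frac{r_c^6}{r^6},\qquad \gamma=\mu\ell v,\qquad \epsilon=\frac1{\mu r_c},\qquad \eta=\epsilon^{2/3},\qquad u=\frac\varphi v. \tag{7}
$$

The wall is thin when $\epsilon\ll1$.

## 3 Test field approximation

On the Schwarzschild background the static equation is

$$
(r^2fu')'=\mu^2r^2u\,(u^2-1+x),\qquad f=1-r_S/r, \tag{8}
$$

and the conserved energy is

$$
\mathcal E[u]=v^2\int r^2dr\,d\Omega\left[\frac{\dot u^2}{2f}+\frac{fu'^2}2+\frac{|\nabla_\Omega u|^2}{2r^2}+\frac{\mu^2}4(u^2-1)^2+\frac{\mu^2}2xu^2\right].
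$$

Existence and stability follow here from standard Ginzburg–Landau arguments, for all $\ell$, $\mu$ and $r_S$.

Minimize $\mathcal E$ over static spherical functions. Truncation lowers the energy, so we may assume $0\le u\le1$, and lower semicontinuity gives a minimizer $u_0$. Finite energy implies $u_0\to1$ at infinity. The minimizer obeys $r^2fu_0'=\mu^2\int_{r_S}^r r^2u_0(u_0^2-1+x)\,dr$, so it is regular at the horizon. It has no zero, since uniqueness for Eq. (8) would otherwise give $u_0\equiv0$.

Following Lassoued and Mironescu [14], write $u=u_0w(t,r,\Omega)$ with $w=1$ at large $r$. Integrating by parts and using Eq. (8), one finds

$$
\mathcal E[u_0w]-\mathcal E[u_0]=v^2\int r^2dr\,d\Omega\left[\frac{u_0^2}2\left(\frac{\dot w^2}f+fw'^2+\frac{|\nabla_\Omega w|^2}{r^2}\right)+\frac{\mu^2u_0^4}4(w^2-1)^2\right].
$$

Every term is non-negative and their sum is conserved. The test field wall is therefore energetically stable, also under nonlinear and non-spherical perturbations.

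## 4 Analysis of the full system of equations

Let $q$ be the Hastings–McLeod function [15]. It is the unique solution of

$$
q''=\xi q+2q^3,\qquad q(+\infty)=0,\qquad q\sim\sqrt{-\xi/2}\quad(\xi\to-\infty).
$$

We write $z_+=\max(z,0)$.

**Theorem 1.** *Fix $\gamma_0<1/2$ and $s_0<1$. There is $\epsilon_0>0$ such that, whenever*

$$
\mu\ell v\le\gamma_0,\qquad r_S\le s_0r_c,\qquad \epsilon\le\epsilon_0,
$$

*the model (1) has a static, asymptotically flat, non-degenerate black hole solution with a regular non-extremal horizon at $r_S$. It satisfies $0<\varphi<v$ and $\varphi'>0$. For all $r\ge r_S$, with constants depending only on $\gamma_0$ and $s_0$,*

$$
\frac{\varphi^2}{v^2}=(1-x)_++O\big(\eta\min(1,x)\big), \tag{9}
$$

$$
1-e^{-\lambda}=\frac{r_S}r\left[1+O(\epsilon^{3/2})\right],\qquad e^{-\lambda}\nu'=\frac{r_S}{r^2}\left[1+O(\epsilon^{3/2})\right], \tag{10}
$$

$$
A=1-16\gamma^2x(1-x)_++O(\eta). \tag{11}
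$$

*Its ADM mass is given by*

$$
2G_NM=r_S+\frac{\ell^2v^2r_S^2}{r_c^3}\left[\frac{16}3-\frac{2r_S^3}{r_c^3}+O(\eta)\right]. \tag{12}
$$

*As $\epsilon\to0$, uniformly for bounded $\xi$ and in the other parameters,*

$$
\frac{\varphi(r_c+\xi\delta)}{v\sqrt{12\,\delta/r_c}}\to q(-\xi),\qquad \delta=\left(\frac{r_c-r_S}{6\mu^2}\right)^{1/3}. \tag{13}
$$

For fixed model parameters, the theorem covers all black holes with

$$
\frac{\epsilon_0^{-3}}{\sqrt{24}\,\mu^2\ell}\le r_S\le\left(\frac{\sqrt{24}\,s_0^3\,\ell}{\mu}\right)^{1/2}.
$$

This window is wide when $\mu\ell\gg1$. In particular, the ratio $r_c/r_S$ may be arbitrarily large.

*The profile.* Equation (13) confirms the location and width of the wall estimated in Ref. [4], and adds a redshift factor. The shape is different, however. Equations (20) and (21) of Ref. [4] give $\varphi\simeq v/2$ at $r_c$, followed by a Yukawa approach to $v$. We find that $\varphi(r_c)$ is of order $\epsilon^{1/3}v$, and that far from the wall $v-\varphi\simeq vr_c^6/(2r^6)$. The reason is that the Gauss–Bonnet term keeps displacing the minimum of the potential outside $r_c$.

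*The threshold.* The minimum of Eq. (11) is $1-4\gamma^2+O(\eta)$, reached near $r=2^{1/6}r_c$. This is the origin of the condition $\gamma<1/2$. The next result shows that the condition cannot be relaxed.

**Theorem 2.** *Fix $\gamma>1/2$. There are $d,\epsilon_1>0$ such that, for $\epsilon\le\epsilon_1$ and $r_S\le r_c$, no static non-degenerate solution on the shell $|r/r_c-2^{1/6}|\le d$ satisfies*

$$
0<\varphi\le v,\qquad \varphi'\ge0,\qquad \left|r(1-e^{-\lambda})/r_S-1\right|\le d .
$$

The solutions of Theorem 1 have these three properties. Hence $\mu\ell v=1/2$ is the exact threshold for monotonic thin walls whose gravitational field is dominated by the central mass. Theorem 2 does not refer to a horizon, so it also applies outside a sufficiently compact star, with $r_S$ its gravitational radius.

The estimate $v\lesssim0.4/(\mu\ell)$ of Ref. [4] is close to this value because two approximations nearly cancel. First, the coefficient of $\varphi''$ was obtained there by eliminating $\nu''$ alone. Since $\lambda'$ also contains $\varphi''$, the correction is three times larger: in a weak field $A\simeq1-384\ell^4\varphi^2r_S^2/r^6$, where Ref. [4] has $128$. Second, the product $xu^2$ was set to one, whereas its maximum is $1/4$.

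## 5 Stability

*Radial perturbations.* For perturbations proportional to $e^{\sigma t}$ with $\sigma\ne0$, Eqs. (2) and (3) express $\delta\lambda$ and $\delta\nu'$ through $\delta\varphi$. Equation (4) then becomes a single master equation.

**Theorem 3.** *For $\epsilon_0$ small enough, radial perturbations of the metric and the scalar around the solutions of Theorem 1 obey*

$$
\mathcal K\,\delta\ddot\varphi=(\mathcal P\,\delta\varphi')'-\mathcal Q\,\delta\varphi,\qquad \mathcal K,\ \mathcal P,\ \mathcal Q>0\quad\text{for } r>r_S. \tag{14}
$$

*There is no mode with $\operatorname{Re}\sigma>0$ that is regular on the future horizon and decays exponentially at infinity.*

Thus no radial instability sets in before the threshold is reached.

*Odd-parity perturbations.* A static Horndeski black hole has no odd-parity ghosts, gradient instabilities or growing modes if three background functions are positive outside the horizon, provided that the boundary terms of the $S$-deformation argument vanish [16]. For the action (1) these functions are [17]

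$$
1+8f\psi''+4f'\psi',\qquad 1+4B\psi',\qquad 1+8f\psi'/r .
$$

By Eq. (23) below, all three equal $1+O(\eta)$. They are smooth at the horizon, and by Eqs. (23) and (26) their derivatives vanish at infinity, so the boundary terms vanish. The solutions of Theorem 1 are therefore mode stable in the odd-parity sector as well.

## 6 Discussions

We have shown that shrouded black holes are solutions of the full theory, and that for thin walls their existence is controlled by the single number $\mu\ell v$. Unlike the familiar minimum mass of Gauss–Bonnet black holes [1, 2, 11], the obstruction arises away from the horizon and is the same throughout the mass window.

The results have limits. We have not computed $\epsilon_0$, so the theorems say nothing about a given moderate value of $\mu r_c$. Theorem 2 does not exclude solutions with nodes, or solutions whose mass function on the shell is far from constant. We have not proved uniqueness with backreaction. Non-spherical even-parity perturbations are covered only in the test field approximation, and they are the main remaining question about linear stability. Rotation and the cosmological issues raised in Ref. [4] are not addressed here.

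## Appendix. Derivations and proofs

### Reduced equations

Write the metric as $g_{ab}dx^adx^b+r^2d\Omega^2$; a similar covariant reduction is used in Ref. [10]. Let $R_2$ be the curvature of $g_{ab}$, and set $H_{ab}=\nabla_a\nabla_br$, $y=1-(\nabla r)^2$ and $Z=r+8\nabla r\cdot\nabla\psi$. Then $r^2\mathcal G=4yR_2+16\det H^a{}_b$, and the reduced Lagrangian is

$$
\tfrac12r^2R_2+(\nabla r)^2+1-r^2\left[\tfrac12(\nabla\varphi)^2+V+\psi\mathcal G\right].
$$

Varying $g_{ab}$ and $r$ gives

$$
2ZH_{ab}=8y\nabla_a\nabla_b\psi-r^2\nabla_a\varphi\nabla_b\varphi+g_{ab}\left[y-r^2V+\tfrac12r^2(\nabla\varphi)^2\right], \tag{15}
$$

$$
E^{(r)}\equiv ZR_2-2\Box r-16\left(\Box r\,\Box\psi-H^{ab}\nabla_a\nabla_b\psi\right)-rW=0,\qquad W=(\nabla\varphi)^2+2V .
$$

Multiply the second equation by $y$ and eliminate $\nabla_a\nabla_b\psi$ with the first. The result is

$$
r^2\mathcal G=48\det H^a{}_b+\frac4Z\left[r^2W\,\Box r-2r^2H^{ab}\nabla_a\varphi\nabla_b\varphi+ryW\right].
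$$

In our coordinates $H^t{}_t=B/2$, $H^r{}_r=f'/2$ and $H_{tr}=-\dot\lambda/2$. Equations (2)–(5) follow.

Conversely, let a static configuration satisfy Eq. (15), and let $E^{(\varphi)}$ be the variational derivative with respect to $\varphi$. Diffeomorphism invariance gives $E^{(r)}=-\varphi'E^{(\varphi)}$. Equations (4) and (5) state that $E^{(\varphi)}+8\ell^2\varphi yE^{(r)}/Z=0$. Since $Z-D=4y\psi'$, the left side equals $(D/Z)E^{(\varphi)}$. Hence all field equations hold.

### Scaled equations

Set $r_c=1$ and $r_S=s$, and define

$$
a=\gamma^2\epsilon^2,\qquad y=\frac{sb}r,\qquad B=\frac{s\beta_t}{r^2},\qquad f'=\frac{s\beta_r}{r^2},
$$

$$
\vartheta=\frac{\psi'}r,\qquad e=\epsilon^2fu'^2,\qquad k_\pm=\frac{r^3(V\pm T)}s=12asr^3\left[\tfrac12(1-u^2)^2\pm e\right].
$$

In these units $\psi=au^2$. The static equations become

$$
\beta_t=\frac rD(b-k_-),\qquad \beta_r=\frac rD(b-k_++8bf\psi''),\qquad b'=\frac{b-\beta_r}r, \tag{16}
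$$

$$
\epsilon^2\left[fu''+\left(\frac{s(\beta_t+\beta_r)}{2r^2}+\frac{2f}r\right)u'\right]=u(u^2-1+X),
$$

$$
X=x\left[\beta_t\beta_r+\frac r{3Z}\left(\beta_tk_++\beta_rk_-+2bk_+\right)\right].
$$

Here $8f\psi''=16afuu''+16\gamma^2e$. Collecting the terms with $u''$ gives

$$
E\equiv\epsilon^2\left(fAu''+pu'\right)-u\left(u^2-1+X_0\right)=0. \tag{17}
$$

The functions $p$ and $X_0$ are the coefficient of $u'$ and the function $X$ above, with the $u''$ term of $\beta_r$ omitted. Equation (6) reads

$$
A=\frac ZD-16\gamma^2xu^2\,\frac{br}D\left(\beta_t+\frac{rk_-}{3Z}\right).
$$

We regard $E$ as a function of $(r,b,u,u',u'')$ and denote partial derivatives by subscripts.

The quantities $A$, $rp$ and $X_0/x$ are rational functions of $b$, $f$, $s/r$, $xu^2$ and of the four variables $\vartheta,k_\pm,e$. Their denominators are products of powers of $D/r$ and $Z/r$. When the four variables vanish, they equal $1-16\gamma^2xu^2b^2$, $sb/r+2f$ and $b^2$, respectively. Put $\Delta=|b-1|+|\vartheta|+|k_+|+|k_-|$. For small $\Delta$ and $e$, and bounded $xu^2$, we obtain

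$$
A=1-16\gamma^2xu^2+O(\Delta),\qquad rp=2-\frac sr+O(\Delta+e),\qquad X_0=x\left[1+O(\Delta+e)\right]. \tag{18}
$$

Equation (2) also gives the exact identity $(yZ)'=4yf'\psi'+r^2(T+V)$, that is,

$$
\left(\frac{bZ}r\right)'=\frac{4sb\beta_r}{r^3}\psi'+\frac{k_+}r. \tag{19}
$$

### Proof of Theorem 1

Constants implied by $O$ and $\lesssim$, and positive constants $c$, depend only on $\gamma_0$ and $s_0$. We take $\epsilon$ small and use $\epsilon^2=\eta^3$ throughout. Put $r_0=(1+s_0)/2$. We call $s\le r\le r_0$ the *inner* region and $r\ge r_0$ the *outer* region.

*Step 1. Barriers.* Fix two functions $g_\pm(\zeta)$, both equal to $\sqrt\zeta$ for $\zeta\ge1$, with the following properties.

- The function $g_+$ is smooth and positive, equals $|\zeta|^{-3}$ for $\zeta\le-1$, and obeys $g_+^2\ge\zeta$.
- The function $g_-$ vanishes for $\zeta\le0$ and equals $\zeta^2$ on $[0,\frac12]$. For $\zeta>0$ it is smooth and increasing, and obeys $g_-^2\le\zeta$.

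For a constant $\Lambda$, define

$$
u_\pm=\sqrt\eta\,g_\pm(\zeta_\pm),\qquad \zeta_\pm=\frac{1-x_\pm}\eta,\qquad x_\pm=(1\mp\Lambda\eta)x .
$$

Then $0\le u_-<u_+<1$. For any $0\le\alpha\le2$ and $0\le p\le3/r$, and wherever $u_\pm>0$,

$$
\pm\left(u_\pm^2-1+x\right)\ge\Lambda\eta x,\qquad \pm\epsilon^2\left(\alpha u_\pm''+pu_\pm'\right)\le C_0\eta xu_\pm. \tag{20}
$$

Here $C_0$ depends only on $g_\pm$, provided that $\Lambda\eta\le1/2$.

The first inequality follows from the definitions. For the second, the bound $|g^{(j)}|\le Cg/(1+|\zeta|)^j$, $j=1,2$, holds for $g_+$, and for $g_-$ on $\zeta\ge\frac12$. With $\rho=x_\pm/(\eta+|1-x_\pm|)$, it gives

$$
|u_\pm''|+|u_\pm'|/r\le C(\rho^2+\rho)\,u_\pm/r^2 .
$$

If $x_\pm\ge\frac12$, then $\rho\le2/\eta$ and $r$ is bounded. Otherwise $\rho\le2x_\pm$. In both cases $\eta^2(\rho^2+\rho)/r^2\le Cx$, as required. Finally, for $0<\zeta_-\le\frac12$ both $u_-'$ and $u_-''$ are positive.

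We now fix $\Lambda=C_0+1$. Any $u$ with $u_-\le u\le u_+$ satisfies Eq. (9), and also

$$
\begin{aligned}
\text{inner:}&\quad u\lesssim\eta^{7/2}r^{18},\\
\text{outer:}&\quad u\,|u^2-1+x|\lesssim\eta x,\qquad u_+-u_-\lesssim\eta^{1/2}x,\qquad |u_\pm'|\lesssim\eta^{-1/2}x .
\end{aligned}\tag{21}
$$

In particular, $xu^2=x(1-x)_++O(\eta)\le\frac14+O(\eta)$ everywhere.

*Step 2. Admissible points.* Call $(r,b,u,u')$ admissible if $u_-\le u\le u_+$, $f\ge0$ and

$$
|b-1|\le\epsilon,\qquad |u'|\le r^{12}\ \text{(inner)},\qquad |u'|\le x/\eta\ \text{(outer)}.
$$

At such points $\Delta\lesssim\epsilon$ and $e\lesssim\eta$, and $f\ge c$ in the outer region. Equation (18) gives Eq. (11), and therefore

$$
c\le A\le2,\qquad \tfrac12\le rp\le3,\qquad X_0=x\,[1+O(\eta)]. \tag{22}
$$

This is the only place where $\gamma_0<1/2$ is used.

Equations (17), (21) and (22) now give $f|u''|\lesssim r^{11}$ in the inner region and $|u''|\lesssim\eta^{-2}x$ in the outer one. Hence $f\psi''=O(\eta)$ and $\beta_r=1+O(\eta)$, so $f$ is increasing.

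In the inner region, the $u'$-derivatives of $\vartheta,k_\pm,e$ are $O(\epsilon^2r^{12})$. It follows that $E_{u'}=\epsilon^2[p+O(\epsilon/r)]>0$ there.

*Step 3. The horizon.* Set $r=s$, $b=1$ and $u=u_S\in[0,u_+(s)]$. Then $f=0$, and $E$ is an increasing function of $u'$ on $[-s^{12},s^{12}]$. At the endpoints, $\epsilon^2p|u'|\ge\eta^3s^{11}/2$, while $|u(u^2-1+X_0)|\lesssim\eta^{7/2}s^{12}$. So $E$ has a unique root $P_S$ in this interval. The root is interior, and it is positive if $u_S>0$.

Put $P=u'$. Solve Eqs. (16) and (17) as $fP'=\Sigma$ and $f'=F$, where $\Sigma$ and $F$ are smooth functions of $(r,f,u,P)$. With $d/d\tau=f\,d/dr$, we get the autonomous system

$$
\frac d{d\tau}(r,f,u,P)=(f,\ fF,\ fP,\ \Sigma).
$$

The point $(s,0,u_S,P_S)$ is an equilibrium. Its eigenvalues are $0$, $0$, $F>0$ and $\Sigma_P=-E_{u'}/(\epsilon^2A)<0$. Its one-dimensional strong unstable manifold is transverse to $r=s$ and depends smoothly on $u_S$. This manifold is a solution that is smooth at the horizon, with $f'(s)>0$.

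*Step 4. A priori estimates.* We claim that, as long as this solution stays between the barriers, it remains admissible and satisfies

$$
|b-1|+|\vartheta|\lesssim\eta^{9/4},\qquad f\psi''=O(\eta),\qquad |u'|\lesssim\eta^{-3/4}x\ \ \text{(outer)}. \tag{23}
$$

It suffices to assume admissibility on an interval $[s,R]$ and to improve each bound.

Suppose that $\pm u'$ first reaches $r^{12}$ at an inner point. There $\pm u''>0$, so $\pm\epsilon^2(fAu''+pu')\ge\eta^3r^{11}/2$. The remaining term of Eq. (17) is $O(\eta^{7/2}r^{12})$, which is a contradiction.

In the outer region put $h=\eta^{5/4}$. For $r\ge r_0+h$, the mean value theorem and Eq. (21) give

$$
|u'(r)|\le\frac{|u(r)-u(r-h)|}h+h\sup_{[r-h,r]}|u''|\lesssim\eta^{-3/4}x .
$$

For $r_0\le r\le r_0+h$, the same bound follows by integrating $u''$ from $r_0$.

Therefore $|\psi'|\lesssim\eta^{9/4}x$ in the outer region and $|\psi'|\lesssim\epsilon^2r^{30}$ in the inner one. Moreover, $k_+\lesssim\epsilon^2\min(r^3,r^{-9})$. Integrating Eq. (19) from the horizon, where $bZ/r=1$, gives $|b-1|\lesssim\eta^{9/4}\ll\epsilon$.

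This proves the claim. The equations are regular at admissible points with $f>0$, so the solution continues until it meets a barrier. The improved gradient bound also gives $e\lesssim\epsilon$, and hence

$$
X_0=x\,[1+O(\epsilon)]. \tag{24}
$$

*Step 5. Shooting.* Let $0<u_S<u_+(s)$. We show that the first contact with a barrier, if there is one, is transverse.

At a tangency with $u_+$ we would have $u''\le u_+''$. Equations (17), (20) and (24) would then give

$$
\left[\Lambda\eta-O(\epsilon)\right]xu_+\le\epsilon^2(fAu''+pu')\le C_0\eta xu_+ .
$$

This is false, since $\Lambda=C_0+1$ and $\epsilon\ll\eta$. A tangency with $u_-$ at a point where $u_->0$ is excluded in the same way. A tangency where $u_-=0$ means $u=u'=0$, which forces $u\equiv0$.

Let $I_\pm$ be the sets of $u_S$ for which the first contact is with $u_\pm$. They are disjoint, and they are open by transversality. Both are non-empty:

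- For $u_S=u_+(s)$, Eqs. (17), (20) and (24) at $f=0$ give $P_S>u_+'(s)$. Slightly smaller values of $u_S$ therefore belong to $I_+$.
- For $u_S=0$, the solution is Schwarzschild–de Sitter with $u\equiv0$, and it is regular on $[s,2]$. Since $u_-(2)>0$, small positive values of $u_S$ belong to $I_-$.

The interval $(0,u_+(s))$ is connected, so some $u_S$ lies in neither set. The corresponding solution stays strictly between the barriers for all $r$. It satisfies Eqs. (9)–(11).

By Eq. (19), $b$ has a limit at infinity. Since $\nu'=O(r^{-2})$, we can normalize $\nu(\infty)=0$. The horizon is regular because $(\nu-\ln f)'=(r^2\varphi'^2-8y\psi'')/D$ is smooth there.

*Step 6. The wall.* Put $r=1+\xi\delta$ and $u=\sqrt{12\delta}\,w(\xi)$, where $\delta^3=(1-s)\epsilon^2/6$. Note that $\delta$ is comparable to $\eta$.

On bounded intervals of $\xi$ the barriers bound $w$. There $A=1+O(\eta)$, $f=1-s+O(\eta)$ and $1-X_0=6\delta\xi+O(\epsilon)$. Equation (17) becomes

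$$
[1+O(\eta)]\,w''+O(\eta)\,w'=w\left[2w^2-\xi+O(\sqrt\eta)\right].
$$

So $w$ is locally bounded in $C^2$. Every sequence of parameters with $\epsilon\to0$ has a subsequence along which $w$ converges to a solution of $w''=2w^3-\xi w$. The barriers force this limit to vanish at $-\infty$ and to be asymptotic to $\sqrt{\xi/2}$ at $+\infty$. By uniqueness [15], it is $q(-\xi)$. This proves Eq. (13).

*Step 7. A positivity estimate.* The function $Q_0=3u^2-1+x$ satisfies

$$
Q_0\ge cx\ \ \text{(inner)},\qquad Q_0\ge c(\eta+u^2)\ \ \text{(outer)}.
$$

For $1-x\le-\eta$ this is immediate. For $1-x\ge L\eta$, with $L$ a large constant, it follows from Eq. (9). In the remaining layer, $Q_0=6\delta\,[6q(-\xi)^2-\xi+o(1)]$ by Step 6. There we use the bound $\inf_\xi[6q(\xi)^2+\xi]>0$, proved by Gallo and Pelinovsky [13, Lemma 2.2] in a different normalization.

Along the solution, the derivatives $\partial_u$, $\partial_b$ and $r\partial_r$ of $\vartheta,k_\pm,e$ are all $O(\epsilon)$, by their definitions and Step 4. Hence $A_u=O(xu+\epsilon)$, $p_u=O(\epsilon/r)$ and $X_{0,u}=O(\epsilon x)$. With the bounds on $u''$ from Step 2, this yields

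$$
-E_u=Q_0+O(\epsilon x+\eta u)=Q_0\left[1+O(\sqrt\eta)\right]. \tag{25}
$$

*Step 8. Monotonicity.* Differentiate Eq. (17) along the solution. Since $b'=O(\eta/r)$, we get

$$
\epsilon^2\left(fAu'''+\Gamma u''\right)+\left[E_u+O(\epsilon^2/r^2)\right]u'+\frac{6xu}r\left[1+O(\eta)\right]=0, \tag{26}
$$

where $\Gamma=(fA)_r+(fA)_bb'+E_{u'}/\epsilon^2$.

The coefficient of $u'$ is negative by Eq. (25). At a non-positive interior minimum of $u'$, every term of Eq. (26) would be non-negative and the last would be positive. Such a minimum is therefore impossible. Since $u'(s)>0$ and $u'(\infty)=0$, we conclude that $u'>0$.

We record one more consequence for later use. In the inner region $\Gamma=Af'+p+O(\epsilon/r)\ge1/(3r)$, and the last two terms of Eq. (26) are $O(1)$. So $|u''|\lesssim\epsilon^{-2}$ at the horizon and at every interior extremum of $u''$. Also $|u''(r_0)|\lesssim1$. Thus

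$$
\epsilon^2|u''|\lesssim1\quad\text{in the inner region.} \tag{27}
$$

*Step 9. The mass.* In Eq. (19) we have $b\beta_r=1+O(\eta)$ and $\psi'>0$. Integrate its first term by parts; the boundary term at the horizon is negligible by Eq. (21). Using Eq. (9), we find

$$
b(\infty)-1=12as\left\{\int_s^\infty r^2\left[\tfrac12(1-u^2)^2+xu^2\right]dr+O(\eta)\right\}=12as\left[\frac{1-s^3}6+\frac13-\frac1{18}+O(\eta)\right].
$$

Since $2G_NM=s\,b(\infty)$, this is Eq. (12). ∎

### Proof of Theorem 2

Here constants depend only on $\gamma$. On the shell, $x=\frac12+O(d)$. Let $t_0$ be a small constant, and consider a point where $\epsilon u'\le t_0$. At such a point $\Delta\lesssim d+\epsilon$ and $e\le t_0^2$, so Eq. (18) applies.

The condition $A>0$ gives $u^2\le1/(8\gamma^2)+O(d+\epsilon)$. Define $2\kappa=\frac12-1/(8\gamma^2)$, which is positive. For small $t_0$, $d$ and $\epsilon$ we then have

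$$
u^2-1+X_0\le-\kappa,\qquad p>0,\qquad 0<fA\le2 .
$$

Since $u'\ge0$, Eq. (17) implies

$$
\epsilon^2u''\le-\tfrac12\kappa u\qquad\text{wherever }\epsilon u'\le t_0. \tag{28}
$$

Because $0<u\le1$, there is a point with $\epsilon u'\le t_0$ within a distance $\epsilon/t_0$ of the inner edge of the shell. Beyond that point, Eq. (28) keeps $u'$ decreasing, so Eq. (28) holds on the rest of the shell. By Sturm comparison, $u$ must vanish within a further distance $\pi\epsilon\sqrt{2/\kappa}$. For $\epsilon\ll d$ this contradicts $u>0$. ∎

### Proof of Theorem 3

For $\sigma\ne0$, Eq. (3) integrates to $\delta b=c_0\,\delta u+c_1\,\delta u'$, with

$$
c_0=\frac{8a}D\left(3\epsilon^2sr^3fu'-2bfu'+bBu\right),\qquad c_1=-\frac{16abfu}D .
$$

By Eq. (2), the only other effect of time dependence on the metric functions is to add $-16(r/D)\,abu\,e^{-\nu}\delta\ddot u$ to $\beta_t$. The linearization of Eq. (4) is therefore

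$$
\epsilon^2A_te^{-\nu}\delta\ddot u=\epsilon^2fA\,\delta u''+(E_{u'}+c_1E_b)\,\delta u'-Q\,\delta u,
$$

$$
A_t=\frac ZD-16\gamma^2xu^2\,\frac{br}D\left(\beta_r+\frac{rk_+}{3Z}\right),\qquad Q=-E_u-c_0E_b .
$$

Steps 2 and 4 give $A_t=A+O(\eta)>0$ and $c_0=O(\eta^{9/4})$. Step 2 and Eq. (27) give

$$
|E_b|\lesssim\epsilon^2\left(|u''|+|u'|/r\right)+xu\lesssim1 .
$$

Since $Q_0\ge c\eta$, Eq. (25) yields $Q=Q_0[1+O(\sqrt\eta)]>0$. Equation (14) follows with

$$
\mathcal P=\exp\int\frac{E_{u'}+c_1E_b}{\epsilon^2fA}\,dr,\qquad \mathcal K=\frac{\mathcal PA_te^{-\nu}}{fA},\qquad \mathcal Q=\frac{\mathcal PQ}{\epsilon^2fA}.
$$

It remains to check the boundary behaviour. At the horizon $c_1=0$, $k_+=k_-$ and $\beta_t=\beta_r$, so $A_t=A$. There $B$ and $f'$ depend on $u'$ only through $D$, and direct differentiation gives $E_{u'}=\epsilon^2Af'$.

Hence $\mathcal P$ has a simple zero at $r=s$. The local solutions behave as $(r-s)^{\pm\sigma/2\kappa_H}$, where $\kappa_H$ is the surface gravity, and regularity on the future horizon selects the upper sign. At infinity, $\mathcal P$ grows at most as a power of $r$.

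For a mode with $\operatorname{Re}\sigma>0$ we may therefore multiply Eq. (14) by $\overline{\delta\varphi}$ and integrate by parts without boundary terms:

$$
\sigma^2\int\mathcal K|\delta\varphi|^2dr=-\int\left(\mathcal P|\delta\varphi'|^2+\mathcal Q|\delta\varphi|^2\right)dr .
$$

This forces $\sigma^2<0$, contradicting $\operatorname{Re}\sigma>0$. ∎
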